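\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ddef}[thm]{Definition}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\fin}{end}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\im}{\mathfrak m}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\lra}{\longrightarrow}
\newcommand{\fini}{\hfill$\Box$\medskip}

\begin{document}

\title[Regularity in positive characteristic]
{Regularity of smooth varieties and of their Ext modules in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
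Let $X$ be a smooth projective variety of codimension $c$, cut out by forms of degree at most $d$. In characteristic zero, a theorem of Bertram, Ein and Lazarsfeld bounds the regularity of its coordinate ring by $c(d-1)$. We show that this theorem is false in every characteristic $p>0$: in each dimension $n\geq p$ there are examples with
$$
\reg (R/I_X)\geq c(d-1)+\frac{(n+1-p)\,d}{p}-2n .
$$
For surfaces we prove a substitute for the bound, which is optimal within $2$ when $p=2$. The same construction gives, for every $p$, smooth surfaces in $\PP^5$ whose canonical modules have arbitrarily large regularity. In particular, Kodaira vanishing fails for very ample line bundles on surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $R=k[x_0,\ldots ,x_N]$ be a polynomial ring over a field, and $\im :=R_+$. For a finitely generated graded $R$-module $M$, set $a_i(M):=\fin (H^i_\im (M))$. The Castelnuovo-Mumford regularity of $M$ can be read from local cohomology or from Ext modules:
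$$
\reg (M)=\max_i\{ a_i(M)+i\} =-\min_j\{ \indeg (\Ext^j_R(M,R))+j\} .
$$
Chardin and Divaani-Aazar extended this formula to pairs of modules in \cite[3.3]{CD}, and studied the regularity of the Ext modules themselves.

Regularity can be doubly exponential in the number of variables, but one expects much better behaviour from the ideals of smooth varieties (see \cite{BM}). The main result in this direction is due to Bertram, Ein and Lazarsfeld \cite{BEL}. Assume that $k$ has characteristic zero, and that $X\subset \PP^N$ is smooth of codimension $c$ and cut out, as a scheme, by forms of degrees $d_1\geq d_2\geq \cdots$. Then $a_i(R/I_X)\leq d_1+\cdots +d_c-N-1$ for all $i$, and therefore
$$
(*)\qquad \reg (R/I_X)\leq (d_1-1)+\cdots +(d_c-1).
$$
This was extended to mildly singular schemes by Chardin and Ulrich \cite{CU} and by de Fernex and Ein \cite{dFE}.

These proofs rest on vanishing theorems of Kodaira type. In the liaison approach of \cite{CU}, what is needed, for a link of $X$, is the equality
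$$
(**)\qquad \reg (\Ext^c_R(R/I_X,R))+c=0,
$$
which says that the canonical module has the least possible regularity. Cases where $(**)$ holds are collected in \cite[4.8]{CD}. They include reduced curves in any characteristic. For a smooth variety of higher dimension in characteristic $p$, one assumes there that $p\geq \dim X$ and that $X$ lifts to $W_2(k)$, in order to apply \cite{DI}. Kodaira vanishing is known to fail for ample line bundles on surfaces \cite{Ra}, and for very ample ones in higher dimension \cite{LR,To}. As far as we know, it was not decided whether $(*)$ holds in positive characteristic, or whether $(**)$ holds for all smooth surfaces.

We answer both questions in the negative, for every prime $p$. The examples are constructed in Section 2. They are smooth varieties of dimension $n$ in $\PP^{2n+1}$, defined by $n+2$ explicit equations.

In Section 3 we study their local cohomology. The main result, Theorem \ref{main}, provides for all $n\geq 2$, $c\geq n+1$ and all multiples $d\geq 2p$ of $p$ a smooth variety of dimension $n$ and codimension $c$, with $d_1=\cdots =d_c=d$, such that
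$$
\reg (R/I_X)\geq c(d-1)+\frac{(n+1-p)\,d}{p}-2n .
$$
Hence $(*)$ fails in every dimension $n\geq p$. It cannot be repaired by adding a function of $N$, nor by multiplying its right-hand side by a constant smaller than $1+1/p$. We also show that the left-hand side of $(**)$ is unbounded on smooth surfaces in $\PP^5$, and that $H^1(X,\cO_X(-1))$ may be non zero for such a surface.

In Section 4 we prove that an error term of order $d/p$ is the worst that can happen in dimension two. Namely, a smooth surface of codimension $c\geq 2$ cut out by forms of degree at most $d$ satisfies
$$
\reg (R/I_X)\leq c(d-1)+\max \{ 0,\lfloor d/p\rfloor -2\} .
$$
For $p=2$, $c\geq 3$ and $d\geq 4$ even, our examples come within $2$ of this bound.

Several ingredients come from earlier work. Twisting by Frobenius a vector bundle on a hypersurface $\sum u_iv_i=0$ is the idea of Lauritzen and Rao \cite{LR}. Equations given by the product of an alternating matrix and a vector appear in the work of Huneke and Ulrich \cite{HU}. Section 4 combines the blow-up used in \cite{BEL} with the link between the kernel of Frobenius and exact differentials, which goes back to Tango \cite{Ta}.

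From now on $k$ is algebraically closed of characteristic $p>0$, and $\PP :=\PP^N=\Proj (R)$. For a closed subscheme $X\subset \PP$, we write $\cI_X$ for its ideal sheaf and $I_X$ for its saturated ideal. Forms \emph{cut out} $X$ if they generate $\cI_X$. We recall that $H^i_\im (R/I_X)_j\simeq H^i(\PP ,\cI_X(j))$ for $1\leq i<N$, and that $H^i_\im (R/I_X)_j\simeq H^{i-1}(X,\cO_X(j))$ for $i\geq 2$.

\section{A family of smooth varieties}

We will use three times the following standard form of Bertini's theorem, which is valid in any characteristic.

\begin{lemma}\label{jets}
Let $U$ be a smooth variety and $\cE$ a vector bundle on $U$. Let $\Sigma$ be a locally closed subscheme of the total space of $\cE$, smooth over $U$, with fibers of pure codimension $r$. Let $\Lambda \subset H^0(U,\cE )$ be a finite dimensional affine subspace that maps onto $\cE /\im_x^2\cE$ for every closed point $x\in U$.

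Then, for a general $s\in \Lambda$, the scheme $s^{-1}(\Sigma )$ is empty or smooth of pure codimension $r$ in $U$.
\end{lemma}

{\it Proof.} Say that $s$ is bad at $x$ if $s(x)\in \Sigma$ and the map from $T_xU$ to the normal space of $\Sigma$ at $s(x)$, induced by $s$, is not onto. This only depends on the class of $s$ in $\cE /\im_x^2\cE$. The condition $s(x)\in \Sigma$ has codimension $r$. Once $s(x)$ is fixed, the map to the normal space is an affine and surjective function of this class, because $\Sigma$ is smooth over $U$. If $r\leq \dim U$, the maps that are not onto have codimension $\dim U-r+1$.

In all cases, the sections that are bad at $x$ have codimension greater than $\dim U$ in $\Lambda$. A general section is therefore bad at no point, and the Jacobian criterion applies.\fini

\begin{ddef}\label{family}
Let $n\geq 2$ and $t\geq 1$ be integers, and set
$$
N:=2n+1,\qquad d:=p(t+1),\qquad \delta :=2t+1.
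$$
Choose general forms $v_0,\ldots ,v_n$ of degree $t$ and $u_0,\ldots ,u_n$ of degree $t+1$ in $R$. Then choose a general alternating matrix $Z=(z_{ij})_{0\leq i,j\leq n}$ of forms of degree $p$. Set
$$
g:=\sum_{i=0}^n u_iv_i,\qquad f_i:=u_i^p-\sum_{j=0}^n z_{ij}v_j^p\quad (0\leq i\leq n),
$$
and let $A:=R/(f_0,\ldots ,f_n)$ and $X_{n,t}:=\Proj (A/gA)$.
\end{ddef}

The $f_i$ have degree $d$, and $g$ has degree $\delta <d$. As $Z$ is alternating and the characteristic is $p$, one has
\begin{equation}\label{rel}
\sum_{i=0}^n v_i^pf_i=\sum_{i=0}^n u_i^pv_i^p=g^p .
\end{equation}

For a graded $A$-module $M$ and $0<r<p$, relation (\ref{rel}) allows us to set
$$
T_r(M):=(0:_Mg^r)/g^{p-r}M.
$$
We grade $T_r(M)$ as a subquotient of $M$.

\begin{pro}\label{smooth}
With the notation above,

1) $A$ is a complete intersection of dimension $n+1$, and $v_0,\ldots ,v_n$ is a system of parameters of $A$ and of $A/gA$,

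2) $T_r(A)$ has finite length for $0<r<p$,

3) $X_{n,t}$ is smooth and connected, of dimension $n$.
\end{pro}

{\it Proof.} Forms of a given positive degree generate the first order jets at each point of $\PP$. We may thus apply Lemma \ref{jets} to the section $(u,v)$ of $\cO (t+1)^{n+1}\oplus \cO (t)^{n+1}$. Taking for $\Sigma$ the zero section, which has codimension $N+1$, we see that the $u_i$ and $v_i$ have no common zero in $\PP$. Taking for $\Sigma$ the complement of the zero section in the bundle of quadric cones $\sum u_iv_i=0$, we see that the hypersurface $W:=V(g)$ is smooth.

The ideal $(f_0,\ldots ,f_n,v_0,\ldots ,v_n)$ contains the $u_i^p$, so it is $\im$-primary. As it has $N+1$ generators, they form a regular sequence. This proves 1), since $g$ is nilpotent in $A$.

For 2), let $x\in \Proj (A)$. By 1) some $v_i$, say $v_0$, does not vanish at $x$. After dehomogenizing, (\ref{rel}) gives
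$$
(f_0,f_1,\ldots ,f_n)=(g^p,f_1,\ldots ,f_n)\quad \hbox{in }\cO_{\PP ,x}.
$$
This ideal has height $n+1$, hence $g$ is a non zero divisor on $Q:=\cO_{\PP ,x}/(f_1,\ldots ,f_n)$. The local ring of $\Proj (A)$ at $x$ is $Q/g^pQ$, in which the annihilator of $g^r$ is generated by $g^{p-r}$. Therefore $T_r(A)$ is supported in $\im$.

We now prove 3). Let $U:=W\setminus V(v_0,\ldots ,v_n)$. It is a smooth variety of dimension $2n$, and it contains $X_{n,t}$ by 1). The kernel $\cE$ of the onto map
$$
(v_0^p,\ldots ,v_n^p):\cO_U(d)^{n+1}\lra \cO_U(d+pt)
$$
is a subbundle of rank $n$. Since $g$ vanishes on $U$, the vector $(u_0^p,\ldots ,u_n^p)$ is a section of $\cE$, and so is $(f_0,\ldots ,f_n)$. The zero scheme of the latter is $X_{n,t}$.

The Koszul complex on $v_0^p,\ldots ,v_n^p$ is exact on $U$. Hence $Z\mapsto (\sum_jz_{ij}v_j^p)_i$ defines an onto map of bundles $\cO_U(p)^{\binom{n+1}{2}}\to \cE$. It follows that, as $Z$ varies, the sections $(f_0,\ldots ,f_n)$ form an affine space that maps onto $\cE /\im_x^2\cE$ for each $x\in U$. By Lemma \ref{jets}, $X_{n,t}$ is smooth. It has the same support as the complete intersection $\Proj (A)$, so it is connected of dimension $n$.\fini

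\section{Duality and regularity of Ext modules}

We keep the notation of Definition \ref{family}, and set $D:=H^{n+1}_\im (A)$ and $\alpha :=(n+1)(d-2)$. The canonical module of $A$ is $A(\alpha )$. By local duality $D$ is its graded $k$-dual, so that $D_j$ is dual to $A_{\alpha -j}$.

\begin{lemma}\label{dual}
Let $X:=X_{n,t}$. For any integer $j$,

i) $H^n_\im (R/I_X)_j\simeq T_1(D)_{j-\delta}$,

ii) $H^1_\im (R/I_X)_j\simeq T_1(A)_{j+(p-1)\delta}$,

iii) $T_1(A)_j$ is dual to $T_{p-1}(D)_{\alpha -j}$.
\end{lemma}

{\it Proof.} The kernel of $A/gA\to R/I_X$ has finite length, so we may replace $R/I_X$ by $A/gA$. By Proposition \ref{smooth} 2), the onto maps
$$
(A/g^{p-1}A)(-\delta )\xrightarrow{\ g\ }gA\quad \hbox{and}\quad (A/gA)(-(p-1)\delta )\xrightarrow{\ g^{p-1}\ }g^{p-1}A
$$
have kernels of finite length. They induce isomorphisms on $H^i_\im$ for $i\geq 1$.

As $A$ is Cohen-Macaulay of dimension $n+1$, the module $H^n_\im (A/gA)$ is the kernel of $H^{n+1}_\im (gA)\to D$. The functor $H^{n+1}_\im$ is right exact on $A$-modules, hence the first map above identifies $H^{n+1}_\im (gA)$ with $(D/g^{p-1}D)(-\delta )$. The map to $D$ is then multiplication by $g$. This proves i).

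Let $K:=(0:_Ag)$. The exact sequence $0\to K\to A\to gA\to 0$, with $K$ graded as an ideal of $A$ and $gA$ suitably shifted, shows that $H^0_\im (K)=H^1_\im (K)=0$. From
$$
0\lra g^{p-1}A\lra K\lra T_1(A)\lra 0
$$
we obtain $T_1(A)\simeq H^1_\im (g^{p-1}A)$. The second map above now gives ii).

Finally, up to shifts, the graded $k$-dual of $D\xrightarrow{g}D\xrightarrow{g^{p-1}}D$ is $A\xrightarrow{g^{p-1}}A\xrightarrow{g}A$. Taking homology in the middle gives iii).\fini

\begin{lemma}\label{class}
For $0<r<p$, the module $T_r(D)$ is not zero in degree $-(n+r)t$.
\end{lemma}

{\it Proof.} We compute $D$ by the \v Cech complex on the system of parameters $v_0,\ldots ,v_n$, and consider
$$
\xi_r:=\left[ \frac{1}{v_0^r\,v_1\cdots v_n}\right] \in D_{-(n+r)t}.
$$
Since $g\in (v_0,\ldots ,v_n)$, we have $g^r\in (v_0^r,v_1,\ldots ,v_n)$, and therefore $g^r\xi_r=0$.

It remains to see that $\xi_r\notin g^{p-r}D$. As $v_0^{r-1}\xi_r=\xi_1$, it suffices to show that the image of $\xi_1$ in $D/gD=H^{n+1}_\im (A/gA)$ is not zero. We use the Frobenius argument for the monomial conjecture \cite{Ho}. If this image were zero, then applying the Frobenius endomorphism of $A/gA$ would show that $[1/(v_0\cdots v_n)^q]=0$ in $H^{n+1}_\im (A/gA)$ for every power $q$ of $p$. These classes generate $H^{n+1}_\im (A/gA)$. But this module is not zero, because $\dim (A/gA)=n+1$.\fini

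The case $r=1$ gives cohomology in negative degrees, and the case $r=p-1$ gives, by duality, cohomology in high degrees.

\begin{pro}\label{coh}
Let $X:=X_{n,t}$. Then

1) $H^{n-1}(X,\cO_X(1-(n-1)t))\neq 0$,

2) $H^1(\PP ,\cI_X(\mu ))\neq 0$ for $\displaystyle \mu :=(n+1)(d-2)+\frac{(n+1-p)\,d}{p}-n$.
\end{pro}

{\it Proof.} By Lemma \ref{class} with $r=1$ and Lemma \ref{dual} i), $H^n_\im (R/I_X)$ is not zero in degree $\delta -(n+1)t=1-(n-1)t$. This proves 1).

By Lemma \ref{class} with $r=p-1$ and Lemma \ref{dual} iii), $T_1(A)$ is not zero in degree $\alpha +(n+p-1)t$. By Lemma \ref{dual} ii), $H^1_\im (R/I_X)$ is then not zero in degree
$$
\alpha +(n+p-1)t-(p-1)(2t+1)=\alpha +(n+1-p)t-(p-1).
$$
This number equals $\mu$, because $t=d/p-1$.\fini

\begin{thm}\label{main}
Let $n\geq 2$ and $c\geq n+1$, set $N:=n+c$, and let $d\geq 2p$ be a multiple of $p$. There exists a smooth connected variety $X\subset \PP^N$ of dimension $n$, cut out by $c$ forms of degree $d$ and one form of smaller degree, such that
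$$
a_1(R/I_X)\geq cd-N-1+\frac{(n+1-p)\,d}{p}-n .
$$
Consequently,
$$
\reg (R/I_X)\geq c(d-1)+\frac{(n+1-p)\,d}{p}-2n .
$$
In particular, $(*)$ fails for $X$ whenever $(n+1-p)\,d>2np$.
\end{thm}

{\it Proof.} The second inequality follows from the first, as $\reg (R/I_X)\geq a_1(R/I_X)+1$. We prove the first by induction on $c$. For $c=n+1$, take $X:=X_{n,t}$ with $t:=d/p-1$. Then $cd-N-1=(n+1)(d-2)$, and we conclude by Propositions \ref{smooth} and \ref{coh}.

Assume that $X\subset \PP^N$ has the required properties. Let $h\in R[y]$ be a general form of degree $d$, and let $X'\subset \PP^{N+1}$ be defined by $(I_X,h)$. This is a general hypersurface section of the cone over $X$, and it avoids the vertex. By the theorems of Bertini it is smooth and connected of dimension $n$. As $y^d$ occurs in $h$,
$$
R[y]/(I_X,h)\simeq \bigoplus_{l=0}^{d-1}(R/I_X)(-l)
$$
as graded $R$-modules. Hence $(I_X,h)$ is saturated, and passing from $X$ to $X'$ increases $a_1$ by $d-1$. It also increases $cd-N-1$ by $d-1$.\fini

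\begin{cor}
Let $\lambda <1+1/p$ be a real number and $\varphi$ any function on the integers. There is a smooth connected variety $X\subset \PP^N$, for some $N$, cut out by forms of degrees $d_1\geq d_2\geq \cdots$ and of codimension $c$, such that
$$
\reg (R/I_X)>\lambda \,(d_1+\cdots +d_c)+\varphi (N).
$$
\end{cor}

{\it Proof.} Take $c=n+1$ in Theorem \ref{main}. As $d$ grows, the quotient of the lower bound by $cd$ tends to $1+\frac{1}{p}-\frac{1}{n+1}$. Choose $n$ such that this limit exceeds $\lambda$, and then $d$ large enough.\fini

The first part of Proposition \ref{coh} shows that the lifting hypothesis in \cite[4.8 (iii)]{CD} cannot be removed, even for surfaces.

\begin{thm}\label{canonical}
The smooth variety $X:=X_{n,t}\subset \PP^{2n+1}$, of codimension $c=n+1$, satisfies
$$
\reg (\Ext^c_R(R/I_X,R))+c\geq (n-1)(t-1)-1.
$$
Furthermore, for every $m\geq 1$ the smooth surface $S:=X_{2,m+1}\subset \PP^5$ satisfies $H^1(S,\cO_S(-m))\neq 0$.
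\end{thm}

{\it Proof.} The last assertion is Proposition \ref{coh} 1). The module $\omega :=\Ext^c_R(R/I_X,R)(-N-1)$ has $\omega_X$ as associated sheaf. For $j:=(n-1)t-1$, Serre duality and Proposition \ref{coh} 1) give
$$
H^2_\im (\omega )_j\simeq H^1(X,\omega_X(j))\neq 0.
$$
Therefore $\reg (\omega )\geq j+2$, and $\reg (\Ext^c_R(R/I_X,R))+c=\reg (\omega )-n-1\geq (n-1)(t-1)-1$.\fini

\begin{example}
For every $p$, the surface $X_{2,2}\subset \PP^5$ is cut out by a quintic and three forms of degree $3p$, and its hyperplane bundle violates Kodaira vanishing.

For $p=2$, the surface $X=X_{2,4}\subset \PP^5$ is cut out by three forms of degree $10$ and one of degree $9$. It satisfies $\reg (R/I_X)\geq 28$, while $(*)$ would give $27$.
\end{example}

\section{Regularity of smooth surfaces}

In this section $X\subset \PP^N$ is any smooth closed subscheme of pure dimension $n\geq 1$ and codimension $c\geq 2$. We bound the last three local cohomology modules of $R/I_X$, which suffices for surfaces. We first leave one degree to spare, so that Bertini's theorem applies.

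\begin{pro}\label{blow}
Assume that $X$ is cut out by forms of degree at most $d-1$. Then

1) $a_i(R/I_X)\leq cd-N-1$ for $i=n$ and $i=n+1$,

2) if $n\geq 2$, then $a_{n-1}(R/I_X)\leq cd-N-1+d/p$.
\end{pro}

{\it Proof.} Let $\pi :B\to \PP$ be the blow-up of $X$. Let $E$ be the exceptional divisor, $H$ the pull-back of a hyperplane, and $L:=dH-E$. A set of sections generating $\cI_X(d-1)$ embeds $B$ in a product $\PP \times \PP^s$, and $L$ is the restriction of $\cO (1,1)$. So $L$ is very ample. Let $Y\subset B$ be the intersection of $c$ general members of $|L|$. It is smooth and irreducible of dimension $n$, and is not contained in $E$.

Note that $H\cdot L^{N-1}>0$. Hence, if $C$ is an integral complete intersection of members of $|L|$ and $\dim C\geq 1$, then
\begin{equation}\label{h0}
H^0(C,\cO_C(-jH))=0\quad \hbox{for all }j>0.
\end{equation}

We have $K_B=-(N+1)H+(c-1)E$ and $R\pi_*\cO_B(-E)=\cI_X$. By Serre duality on $B$, the space $H^i(\PP ,\cI_X(cd-N-1+j))$ is dual to $H^{N-i}(B,\cO_B(-cL-jH))$. For $0\leq r\leq c-1$ we also have $R\pi_*\cO_B(rE)=\cO_\PP$, so that
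$$
H^l(B,\cO_B(-rL-jH))\simeq H^l(\PP ,\cO_\PP (-rd-j))=0\quad \hbox{for }l<N\hbox{ and }j>0.
$$
The Koszul resolution of $\cO_Y$ then gives $H^{c+l}(B,\cO_B(-cL-jH))\simeq H^l(Y,\cO_Y(-jH))$ for $l\leq n-1$ and $j>0$. Altogether, for $1\leq i\leq n+1$ and $j>0$,
\begin{equation}\label{link}
H^i_\im (R/I_X)_{cd-N-1+j}\quad \hbox{is dual to}\quad H^{n-i}(Y,\cO_Y(-jH)).
\end{equation}
Together with (\ref{h0}), this proves 1).

Assume now that $n\geq 2$ and that $j:=a_{n-1}(R/I_X)-(cd-N-1)$ is positive. By (\ref{link}), $j$ is the largest integer such that $H^1(Y,\cO_Y(-jH))\neq 0$. Set $m:=pj$, so that
\begin{equation}\label{max}
H^1(Y,\cO_Y(-mH))=0.
\end{equation}
We will show that $m\leq d$.

Let $F$ be the absolute Frobenius of $Y$. As $Y$ is smooth, the differential identifies $\mathcal B:=F_*\cO_Y/\cO_Y$ with a subsheaf of $F_*\Omega_Y$. Twisting $0\to \cO_Y\to F_*\cO_Y\to \mathcal B\to 0$ by $-jH$ and using (\ref{max}), we see that $H^0(Y,\mathcal B(-jH))$ maps onto $H^1(Y,\cO_Y(-jH))$. Therefore
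$$
H^0(Y,\Omega_Y(-mH))\neq 0.
$$

Let $C$ be a general member of $|L|$ on $Y$. By (\ref{h0}) applied to $C$, the space $H^1(Y,\cO_Y(-L-mH))$ injects into $H^1(Y,\cO_Y(-mH))$, so it is zero. The conormal sequence
$$
0\lra \cO_Y(-L)^c\lra \Omega_B|_Y\lra \Omega_Y\lra 0
$$
now shows that $\Omega_B|_Y(-mH)$ has a non zero section.

The cokernel of $\pi^*\Omega_\PP \to \Omega_B$ is annihilated by $\cO_B(-E)$. Indeed, in local coordinates $\pi$ is given by $x_1=y_1$, $x_i=y_1y_i$ for $2\leq i\leq c$ and $x_i=y_i$ for $i>c$, and one has $y_1\,dy_i=dx_i-y_i\,dx_1$ for $2\leq i\leq c$. Together with the Euler sequence, this provides maps
$$
\Omega_B\lra \pi^*\Omega_\PP (E)\lra \cO_B(E-H)^{N+1}.
$$
Their composition is injective on fibers away from $E$, so it remains injective on $Y$. Hence $E-(m+1)H=(d-m-1)H-L$ has a non zero section on $Y$. Intersecting with $L^{n-1}$ we get
$$
(d-m-1)\,H\cdot L^{N-1}\geq L^N>0.
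$$
Thus $pj=m<d$, which proves 2).\fini

The spare degree is removed by a flat base change.

\begin{lemma}\label{cover}
Assume that $X$ is cut out by forms of degree at most $d$, and let $e\geq 1$. There is a smooth subscheme $X'\subset \PP^N$ of pure dimension $n$, cut out by forms of degree at most $ed$, such that for all $i$
$$
a_i(R/I_{X'})+N+1=e\,(a_i(R/I_X)+N+1).
$$
\end{lemma}

{\it Proof.} Let $\phi_0,\ldots ,\phi_N$ be general forms of degree $e$. They define a finite map $\PP \to \PP$, and we let $X'$ be the inverse image of $X$. It is cut out by forms of degree at most $ed$. It is smooth of pure dimension $n$ by Lemma \ref{jets}, applied to $\cE =\cO (e)^{N+1}$ and to the bundle $\Sigma$ whose fiber is the affine cone over $X$ with its vertex removed.

Let $\phi :R\to R':=R$ be the homomorphism sending $x_i$ to $\phi_i$. Then $R'$ is a free $R$-module, with a homogeneous basis whose largest degree is $(N+1)(e-1)$, and $\phi (\im )R'$ is $\im$-primary. By flat base change,
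$$
H^i_\im (R'/\phi (I_X)R')\simeq H^i_\im (R/I_X)\otimes_RR'.
$$
For $i=0$ this shows that $\phi (I_X)R'=I_{X'}$. For any $i$ it gives $a_i(R/I_{X'})=e\,a_i(R/I_X)+(N+1)(e-1)$.\fini

\begin{thm}\label{upper}
Assume that $X$ is cut out by forms of degree at most $d$. Then

1) $a_i(R/I_X)\leq cd-N-1$ for $i\geq n$, and $a_{n-1}(R/I_X)\leq cd-N-1+d/p$,

2) if $X$ is a curve, then $\reg (R/I_X)\leq c(d-1)$,

3) if $X$ is a surface, then $\reg (R/I_X)\leq c(d-1)+\max \{ 0,\lfloor d/p\rfloor -2\}$.
\end{thm}

{\it Proof.} Recall that $H^i_\im (R/I_X)=0$ for $i=0$ and for $i>n+1$. Let $X'$ be as in Lemma \ref{cover}, and apply Proposition \ref{blow} to $X'$, with $ed+1$ in place of $d$. This gives
$$
e\,(a_i(R/I_X)+N+1)\leq c\,(ed+1)\quad \hbox{for }i\geq n,
$$
$$
e\,(a_{n-1}(R/I_X)+N+1)\leq (c+1/p)(ed+1).
$$
Dividing by $e$ and letting $e$ go to infinity proves 1). Parts 2) and 3) follow from 1), with $N=c+1$ and $N=c+2$ respectively.\fini

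Part 2) is known (see \cite{CU}). It shows that the counterexamples in characteristic two have the smallest possible dimension. Combining part 3) with Theorem \ref{main}, we obtain the following.

\begin{cor}
Let $p=2$ and $c\geq 3$, and let $d\geq 4$ be even. The maximum of $\reg (R/I_X)$, over all smooth surfaces $X\subset \PP^{c+2}$ cut out by forms of degree at most $d$, lies between $c(d-1)+d/2-4$ and $c(d-1)+d/2-2$.
\end{cor}

\begin{remark}
i) As in \cite{BEL}, our degrees are those of equations that cut out $X$ as a scheme. The forms $g,f_0,\ldots ,f_n$ generate $I_X$ only up to saturation. We make no claim about the weaker form of $(*)$ in which the $d_i$ are the degrees of generators of $I_X$.

ii) Theorem \ref{main} contradicts $(*)$ only when $\dim X\geq p$, whereas $(**)$ fails on surfaces for every $p$. We do not know whether $(*)$ holds when $p>\dim X$. By Theorem \ref{upper}, the bound $c(d-1)$ does hold for surfaces when $d<3p$.
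\end{remark}

\end{document}
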